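\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mle}{\widehat\rho^{\,\mathsf{MLE}}}
\newcommand{\pls}{\widehat\rho^{\,\mathsf{PLS}}}
\newcommand{\hA}{\widehat A}
\newcommand{\hf}{\widehat f}

\title{\Large\bfseries Quantum state tomography with Pauli measurements:\\ Maximum likelihood is not optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
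We study the maximum likelihood estimator (MLE) of an $N$-qubit state measured in the Pauli bases. Up to a factor $\sqrt N$, it is known that $10^N/\eps^2$ copies are necessary and sufficient to learn the state to trace distance $\eps$. Whether the MLE, the standard method in experiments, attains this rate has been open. We prove that it does not. For every $\gamma<12$ and every small enough $\eps$, constant values included, the MLE needs at least order $\gamma^N/\eps^2$ copies. It therefore loses a power of the dimension to projected linear inversion on the same data. The hard states are explicit and have rank $2^{N-1}$. We also prove finite-sample upper bounds for the MLE. They show that the base $12$ is sharp among states whose outcome probabilities are at most twice the uniform ones, a class that contains the hard states, and that the base is at most $13$ over all states.
\end{abstract}

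\section{Introduction}

This paper concerns the estimation of a density matrix $\rho$ on $N$ qubits, so that the dimension is $d=2^N$. Each of $n$ copies of $\rho$ is measured in a product basis $b\in\{1,2,3\}^N$: qubit $j$ is measured with the Pauli matrix $\sigma_{b_j}$. The outcome $x\in\{\pm1\}^N$ has the law
\begin{equation}\label{eq:model}
p_\rho(x\mid b)=\frac1d\tr(\rho M_\omega),\qquad\text{where}\quad \omega=(b,x)\quad\text{and}\quad M_\omega=\bigotimes_{j}(I+x_j\sigma_{b_j}).
\end{equation}
We allow both of the usual designs. Either the bases are drawn independently and uniformly, or $n$ is a multiple of $3^N$ and every basis is used $n/3^N$ times. From the data $\omega_1,\dots,\omega_n$ we wish to recover $\rho$ in the trace norm $\|\cdot\|_1$.

\subsection{The $10^N$ benchmark}

The difficulty of this problem is now well understood. The \emph{projected least squares} (PLS) estimator $\pls$ of~\cite{GKKT} is the density matrix nearest, in Frobenius norm, to the linear inversion estimate
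\[
\widetilde\rho=\frac1{nd}\sum_{i=1}^n\bigotimes_j\big(I+3x_{ij}\sigma_{b_{ij}}\big).
\]
A variance calculation~\cite{Yu,ADLYa}, which we recall in Section~\ref{sec:prelim}, gives for every state
\begin{equation}\label{eq:pls}
\E\|\pls-\rho\|_1^2\le d\;\E\|\pls-\rho\|_F^2\le\frac{10^N}{n}.
\end{equation}
Conversely, Acharya, Dharmavarapu, Liu and Yu~\cite{ADLYb} proved that every estimator needs $\Omega(10^N/(\sqrt N\eps^2))$ copies to reach accuracy $\eps$, even with adaptive single-qubit measurements.

\subsection{Overview of our results}

The estimator most often used in experiments is not PLS but the maximum likelihood estimator~\cite{Hradil,James,Haffner},
\begin{equation}\label{eq:mle}
\mle\in\operatorname*{arg\,max}_{\varrho\succeq0,\ \tr\varrho=1}\ \sum_{i=1}^n\log\tr(\varrho M_{\omega_i}).
\end{equation}
All our results hold for every choice of maximizer. The MLE weights the data by their reliability, which linear inversion does not. It is asymptotically efficient at each fixed state of full rank, and it does well in simulations on a few qubits~\cite{AKG,GKKT}. At or near the boundary of the state space, however, the classical theory does not apply. Finding a replacement for it there is raised as an open problem in~\cite[Section~3.1]{AKG}, and the lack of non-asymptotic error bounds for the MLE is pointed out in~\cite{GKKT}. In particular, the following question has remained unanswered:
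\begin{center}
\emph{Does maximum likelihood attain the optimal rate for Pauli tomography?}
\end{center}

The answer is no. Theorem~\ref{thm:lower} exhibits states on which the MLE needs $\gamma^N/\eps^2$ copies, up to a constant, for any $\gamma<12$. For instance, with $n\approx11^N$ copies, the error of PLS is exponentially small in $N$ at every state, while the error of the MLE at one of our states stays bounded away from zero. Theorem~\ref{thm:upper} gives upper bounds. For small $\eps$, and up to lower-order factors, the number of copies required is as follows.

\begin{center}
\begin{tabular}{lcc}
\hline
 & states with $p_\rho(x\mid b)\le2/d$ & all states\\
\hline
best estimator (known) & at most $10^N/\eps^2$ & $10^N/\eps^2$\\
MLE (this paper) & $12^N/\eps^2$ & between $12^N/\eps^2$ and $13^N/\eps^2$\\
\hline
\end{tabular}
\end{center}

\subsection{Organization and notation}

\paragraph{Organization:} Section~\ref{sec:main} states the results and describes the hard states. Section~\ref{sec:discussion} records consequences and reviews earlier work. The proofs are in Section~\ref{sec:proofs}, except for the concentration estimates, which are in Appendix~\ref{app:noise}.

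\paragraph{Notation:} We write $\|B\|$ for the operator norm. On any number of qubits, $\tau$ is the normalized trace, so that $\tau(I)=1$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constant factors. The one-qubit matrices
\[
R=\frac{\sigma_1+\sigma_2+\sigma_3}{\sqrt3},\qquad R'=\frac{\sigma_1-\sigma_2}{\sqrt2},\qquad R''=\frac{\sigma_1+\sigma_2-2\sigma_3}{\sqrt6}
\]
form a rotated set of Pauli matrices. A \emph{word} $P$ is a tensor product of letters from $\{I,R,R',R''\}$. Its \emph{weight} $|P|$ is the number of letters other than $I$.

\section{Main results}\label{sec:main}

\subsection{Bounding the error of the maximum likelihood estimator}

Our first result is the lower bound.

\begin{theorem}[The MLE is suboptimal]\label{thm:lower}
For every $\gamma\in(10,12)$ there are constants $c>0$ and $N_0$ with the following property. For all $N\ge N_0$ and $n\ge10^N$, there is a state $\rho$ of rank $d/2$, with $\rho\preceq 2I/d$, such that
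\[
\P\bigg\{\|\mle-\rho\|_1\ge c\,\min\Big\{1,\sqrt{\gamma^N/n}\Big\}\bigg\}\ge\frac9{10}.
\]
One and the same state serves for all $n\ge12^N$.
\end{theorem}
\noindent The proof is in Section~\ref{sec:proof-lower}.

For the upper bound, define
\[
\kappa(\rho)=d\,\max_{b,x}p_\rho(x\mid b)\in[1,d].
\]
Since $\kappa(\rho)\le d\|\rho\|$, the states in Theorem~\ref{thm:lower} have $\kappa(\rho)\le2$.

\begin{theorem}[Guarantees for the MLE]\label{thm:upper}
There is a universal constant $C$ such that, for all $N,n\ge1$ and every state $\rho$, with probability at least $1-1/n$,
\[
\|\mle-\rho\|_1^2\le C\,\min\big\{\kappa(\rho)\,12^N,\ 13^N\big\}\,\frac{\log(dn)}{n}.
\]
\end{theorem}
\noindent The proof is in Section~\ref{sec:proof-upper}.

\subsection{A closer look at the failure of the MLE}\label{sec:instance}

We now describe the hard states. Single out one qubit, labeled $0$, and call the other $k=N-1$ qubits the \emph{bulk}. Split the bulk into two groups, of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Let $T_i$ be the bulk word with $R$ on group $i$ and $I$ elsewhere. Put
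\[
T=T_1T_2=R^{\otimes k}\qquad\text{and}\qquad J=\tfrac12(T_1+T_2),\qquad\text{so that}\quad J^2=\tfrac12(I+T).
\]
For $t\in(0,1)$, let $\theta\in(0,\pi/2)$ satisfy $\cos\theta=1-t$, and define
\begin{equation}\label{eq:state}
Q=R\otimes(I-tJ^2)+\sin\theta\;R'\otimes J,\qquad A=I+Q,\qquad \rho_t=A/d.
\end{equation}
On the eigenspace $J=0$, the operator $Q$ acts on qubit $0$ as $R$. On the eigenspaces $J=\pm1$ it acts as $\cos\theta\,R\pm\sin\theta\,R'$. Thus $Q^2=I$ and $\tau(Q)=0$. It follows that $\rho_t$ is maximally mixed on a subspace of dimension $d/2$, and that $\Pi=(I-Q)/2$ projects onto its kernel.

Fix $\alpha\in(3/4,0.76]$, and set
\begin{equation}\label{eq:params}
w=\lceil\alpha k\rceil,\qquad m=\binom kw3^w,\qquad s=\sqrt{\frac{m\,3^w}{n}}.
\end{equation}
Here $m$ is the number of bulk words of weight $w$.

\begin{proposition}\label{prop:main}
There are positive constants $C_0,c,N_0$, depending only on $\alpha$, with the following property. Let $N\ge N_0$, $n\ge10^N$ and $t=\max\{C_0s,\,3^{(w-k)/2}\}$. Then, under the state $\rho_t$, with probability at least $9/10$,
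\[
\|\mle-\rho_t\|_1\ge c\,\min\Big\{1,\sqrt{m\,3^k/n}\Big\}.
\]
\end{proposition}
\noindent The proof is in Section~\ref{sec:proof-prop}.

\subsubsection{Overview of the proof of Proposition~\ref{prop:main}}

The construction rests on the traceless operator
\begin{equation}\label{eq:G}
G=\big(R+(1-t/4)I\big)\otimes T.
\end{equation}
It consists of words of nearly full weight, so the data carry little information about it. Yet adding it to $A$ removes the kernel.

\begin{lemma}\label{lem:gap}
We have $A+G\succeq(t/4)I$.
\end{lemma}
\begin{proof}
Where $J=0$ we have $T=-1$, and $A+G=(t/4)I$. Where $J=\pm1$ we have $T=1$, and
\[
A+G=(2-t/4)I+(1+\cos\theta)R\pm\sin\theta\,R'.
\]
The least eigenvalue of this matrix is $2-t/4-2\sqrt{1-t/2}\ge t/4$.
\end{proof}

\paragraph{Heuristic:} The information about the coefficient of a word $P$ is of order $n3^{-|P|}$. Fitting the noise in the $m$ words of weight $w$ raises the log-likelihood by about $m$. It perturbs $A$ by about $s$ in operator norm, and positivity forbids such a perturbation on the kernel of $A$. By Lemma~\ref{lem:gap}, a move from $A$ to $A+DG$ opens a spectral gap of order $tD$. This move costs only about $n3^{-k}D^2$ in log-likelihood. The MLE should therefore take $D\approx s/t$, provided that $n3^{-k}D^2\lesssim m$. As $m$ is close to $4^N$, this permits $D^2$ close to $12^N/n$.

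\paragraph{Structure of the proof:} The proof works with the Lagrange multiplier $\Lambda\succeq0$ of the positivity constraint, in two steps.
\begin{enumerate}[label=(\roman*)]
\item Unless the error is already large, the noise in the kernel block forces $\tau(\Lambda)$ to be large (Lemma~\ref{lem:large}).
\item A large multiplier forces a large error along $G$ (Lemmas~\ref{lem:kernel} and~\ref{lem:push}).
\end{enumerate}
This two-step use of a multiplier is due to Aolaritei, Jordan, Pathak and Ulichney~\cite{AJPU}, who applied it to the scalar multiplier of an $\ell_p$ constraint in Gaussian noise. Here the multiplier is a matrix and the likelihood is not quadratic. We must also show that $\Lambda$ is almost supported on the kernel of the true state, which is the content of Lemma~\ref{lem:kernel}.

\section{Discussion}\label{sec:discussion}

\subsection{Consequences for copy complexity and minimax risk}

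For a class $\mathcal C$ of states, let $n^{\mathsf{MLE}}(\mathcal C,\eps)$ be the least $n_0$ such that $\P\{\|\mle-\rho\|_1\le\eps\}\ge2/3$ for all $\rho\in\mathcal C$ and all sample sizes $n\ge n_0$. Theorems~\ref{thm:lower} and~\ref{thm:upper} give the following at once.

\begin{corollary}\label{cor:copies}
Fix $\gamma\in(10,12)$. There are $c,\eps_0>0$ depending on $\gamma$, and a universal constant $C$, such that for all large $N$ and all $\eps\le\eps_0$,
\[
c\,\frac{\gamma^N}{\eps^2}\le n^{\mathsf{MLE}}\big(\{\rho:\kappa(\rho)\le2\},\eps\big)\le C\,\frac{12^N\log(d/\eps)}{\eps^2}.
\]
For the class of all states, the same bounds hold with $13^N$ in place of $12^N$.
\end{corollary}

Comparing Theorem~\ref{thm:lower} with~\eqref{eq:pls}, and using $\|\cdot\|_F^2\ge\|\cdot\|_1^2/d$, we obtain the ratio to the minimax risk.

\begin{corollary}\label{cor:ratio}
Fix $\gamma\in(10,12)$. For all large $N$ and all $n\ge\gamma^N$,
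\[
\frac{\sup_\rho\E\|\mle-\rho\|_1^2}{\inf_{\widehat\rho}\sup_\rho\E\|\widehat\rho-\rho\|_1^2}\ge c\,\Big(\frac\gamma{10}\Big)^N,
\]
where $c>0$ depends only on $\gamma$. The same holds for the Frobenius norm.
\end{corollary}

The ratio thus exceeds $d^{0.26}$ for large $N$ and all $n\ge12^N$. Exact rank deficiency is not essential. For fixed $N$ and $n$, the law of the data is continuous in $\rho$. Hence the bound of Theorem~\ref{thm:lower} persists, with constant $c/2$ and probability $4/5$, at all full-rank states close enough to the hard one.

\subsection{Connections with prior work}

\paragraph{Pauli tomography:} Gu\c{t}\u{a}, Kahn, Kueng and Tropp~\cite{GKKT} proved rank-dependent bounds for PLS. The rate $10^N/\eps^2$ is due to Yu~\cite{Yu}; see also~\cite{ADLYa}. The lower bounds of~\cite{ADLYa,ADLYb} apply to every estimator, and so they cannot separate the MLE from PLS.

\paragraph{The MLE in tomography:} Schwemmer et al.~\cite{Schwemmer} showed that positivity constraints cause bias. Shang, Ng and Englert~\cite{SNE} replied that the mean squared error, and not the bias, is what matters. Corollary~\ref{cor:ratio} concerns the mean squared error. Ferrie and Blume-Kohout~\cite{FBK} proved that the MLE is inadmissible for several losses, not including the trace distance. Inadmissibility does not imply a loss in rate. Scholten and Blume-Kohout~\cite{SBK} analyzed the MLE at the boundary when the Fisher information is approximately isotropic. Our examples use the strong anisotropy of the Pauli scheme, which that analysis excludes. A finite-sample guarantee for the MLE restricted to pure states appears in~\cite{YXZ}. We know of no earlier proof that the estimator~\eqref{eq:mle} is rate-suboptimal for Pauli measurements.

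\paragraph{Constrained estimation:} Suboptimality of the MLE over large classes goes back to Birg\'e and Massart~\cite{BM}. For Gaussian means in convex sets, examples were given by Zhang~\cite{Zhang} and Chatterjee~\cite{Chatterjee}, and the case of $\ell_p$ balls was treated in~\cite{AJPU}.

\paragraph{Tools:} Our lower bound reaches constant accuracy because the matrix concentration inequalities of~\cite{BBvH,BvH} have no logarithmic factor in their leading term. Our upper bound combines the classical bracketing argument for the MLE~\cite{WS} with a variance bound for classical shadows. The latter, Lemma~\ref{lem:shadow}, sharpens the bound $4^N$ of Huang, Kueng and Preskill~\cite{HKP}.

\subsection{What is left open}

Over the class of all states, we do not determine where the base lies in $[12,13]$. The constant $c$ in Theorem~\ref{thm:lower} depends on $\gamma$, and we have not estimated $N_0$. We therefore make no claim about which estimator is better on a handful of qubits.

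\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

All integrals are with respect to the uniform probability measure on the $6^N$ pairs $\omega=(b,x)$. For an operator $B$, define the functions
\[
f_B(\omega)=\tau(BM_\omega)\qquad\text{and}\qquad B^\sharp(\omega)=\tau\Big(B\bigotimes_j(I+3x_j\sigma_{b_j})\Big).
\]
Both are linear in $B$ and multiplicative over tensor products. We have $|f_B|\le\|B\|$ and $|B^\sharp|\le3^N\|B\|$. For each fixed $b$, the average of $f_B$ over $x$ is $\tau(B)$.

On one qubit, $f_{u\cdot\sigma}=xu_b$; in particular, $f_R=x/\sqrt3$. For words $P,P'$ on $\ell$ qubits, it follows that $P^\sharp=3^{|P|}f_P$, and that
\begin{equation}\label{eq:words}
\int f_Pf_{P'}=3^{-|P|}\mathbf 1\{P=P'\},\qquad\sum_P3^{|P|}f_P(\omega)^2=4^\ell\quad\text{for every }\omega.
\end{equation}
Expanding in words gives, for all operators $B,B'$,
\begin{equation}\label{eq:dual}
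\tau(BB')=\int B^\sharp f_{B'}.
\end{equation}

For the true state $\rho$ and the MLE, we write
\[
A=d\rho,\quad \hA=d\,\mle,\quad \Delta=\hA-A,\quad f=f_A,\quad \hf=f_{\hA},\quad r=\hf-f=f_\Delta.
\]
The error is $D=\|\mle-\rho\|_1=\tau(|\Delta|)$. In both designs the $\omega_i$ are independent, and the average of their laws has density $f$.

To check~\eqref{eq:pls}, let $P$ be a tensor product of the standard Pauli matrices and identities. By~\eqref{eq:dual}, the quantity $\tr(P\widetilde\rho)=n^{-1}\sum_iP^\sharp(\omega_i)$ is unbiased for $\tr(P\rho)$. Since $(P^\sharp)^2$ depends only on $b$, its variance is at most $3^{|P|}/n$. Summing over $P$ gives $d\,\E\|\widetilde\rho-\rho\|_F^2\le10^N/n$. Projection onto the set of states does not increase the Frobenius error.

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:proof-lower}

By Stirling's formula,
\begin{equation}\label{eq:stirling}
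m^{1/N}\to4e^{-\mathrm{KL}(\alpha\|3/4)},\qquad\text{where}\quad 0<\mathrm{KL}(\alpha\|3/4)\le\tfrac{16}3(\alpha-\tfrac34)^2.
\end{equation}
Choose $\alpha$ so close to $3/4$ that the limit exceeds $\gamma/3$. Then $m3^k\ge\gamma^N$ for large $N$, and Proposition~\ref{prop:main} gives the claimed bound for $\rho=\rho_t$. Also $m=o(4^k)$. Hence, for large $N$ and $n\ge12^N$, we have $C_0s\le3^{(w-k)/2}$, so that $t$ does not depend on $n$.\qed

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:proof-prop}

We take $\rho=\rho_t$ with an arbitrary $t\in(0,0.97^N]$, and specify $t$ only at the end. Throughout this section and Appendix~\ref{app:noise}, $N$ is large and $n\ge10^N$. Implicit constants and $o(\cdot)$ terms, the latter as $N\to\infty$, depend only on $\alpha$. In particular, they are uniform in $n$ and $t$.

\paragraph{Orders of magnitude:} Put
\[
\delta=\sqrt{N4^N/n}\qquad\text{and}\qquad\zeta=\sqrt N\,(3/5)^{N/2}.
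\]
Then $\zeta$ is at least each of $\delta$, $\sqrt{N6^N/n}$ and $3^{-N/4}$. By~\eqref{eq:stirling}, we have $3.99^N\le m\le4^N$. Also $3^{3k/4}\le3^w\lesssim2.31^N$. These bounds give
\begin{equation}\label{eq:orders}
\zeta\delta^2=o(m/n),\qquad\sqrt t\,\delta^2=o(m/n),\qquad3^{N/4}\delta=o(s),\qquad s\lesssim0.962^N.
\end{equation}

\paragraph{An orthonormal basis:} Expanding~\eqref{eq:state}, we get
\begin{equation}\label{eq:Q}
Q=\Big(1-\frac t2\Big)R\otimes I+\frac{\sin\theta}2\,R'\otimes(T_1+T_2)-\frac t2\,R\otimes T.
\end{equation}
Let $f_0=1+(1-t/2)x_0/\sqrt3$, which takes values in $[2/5,8/5]$. Since $|f_R|=3^{-1/2}$,
\begin{equation}\label{eq:f0}
\|f-f_0\|_\infty\lesssim3^{-N/4}\le\zeta.
\end{equation}
In particular, $1/3\le f\le2$ and $1/2\le f/f_0\le2$. On Hermitian operators, define the inner product
\[
\cI(B,B')=\int\frac{f_Bf_{B'}}{f_0}.
\]
Let $\cI_0$ be the same form on qubit $0$ alone. It satisfies $\cI_0(U,U)\asymp\tau(U^2)$. Put $\Pi_0=(I-R)/2$. By the Riesz representation theorem, there is an $\cI_0$-orthonormal basis $U_1,\dots,U_4$ such that $\cI_0(U_1,U)=\beta\,\tau(\Pi_0U)$ for all $U$, where $\beta\asymp1$. Each $U_a$ has norm $\lesssim1$. By~\eqref{eq:words}, the operators
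\[
B_{a,P}=3^{|P|/2}\,U_a\otimes P,\qquad a\in\{1,2,3,4\},\quad P\text{ a bulk word},
\]
form an $\cI$-orthonormal basis. Moreover, for every Hermitian $B$ and every $\omega$,
\begin{equation}\label{eq:basis}
\cI(B_{1,P},B)=\beta\,3^{-|P|/2}\,\tau\big((\Pi_0\otimes P)B\big),\qquad\sum_{a,P}f_{B_{a,P}}(\omega)^2\lesssim4^N.
\end{equation}

\paragraph{The noise:} Let $p_n$ be the density of the empirical distribution of the $\omega_i$. Define
\[
\xi=\frac{p_n}f-1,\qquad S(B)=\int\xi f_B,\qquad z_{a,P}=S(B_{a,P}).
\]
We split the noise at weight $w$:
\[
\Xi=\sum_{a,\,|P|\le w}z_{a,P}B_{a,P},\qquad v=f_\Xi,\qquad\bar v=\sum_{a,\,|P|>w}z_{a,P}f_{B_{a,P}}.
\]
By orthonormality,
\begin{equation}\label{eq:score}
S(B)=\int f_B\,\frac{v+\bar v}{f_0}\qquad\text{for every Hermitian }B.
\end{equation}

Let $\cP$ be the set of bulk words of weight $w$ that have, in each of the two groups, at least as many letters $R$ as letters $I$. In a uniformly random word of weight $w$, the fractions of these letters in each group converge in probability to $\alpha/3$ and $1-\alpha$, respectively. As $\alpha/3>1-\alpha$, we have $|\cP|\ge m/2$. Define
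\[
W=\sum_{P\in\cP}z_{1,P}P\qquad\text{and}\qquad B_W=\sum_{P\in\cP}z_{1,P}B_{1,P}=3^{w/2}\,U_1\otimes W.
\]
Finally, let $\cT=\{I,T_1,T_2,T\}$. The next lemma contains all the probability that we need.

\begin{lemma}\label{lem:noise}
With probability at least $9/10$, all of the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\|\xi\|_\infty\lesssim\zeta$ and $|S(G)|\lesssim3^{-k/2}\sqrt{N/n}$. The functions $v$, $\bar v$, $f_{B_W}$ and $3^{-w/2}(VWV')^\sharp$, for $V,V'\in\cT$, all have supremum norm $\lesssim\delta$.
\item $\|W\|\lesssim\sqrt{m/n}$ and $\|\Xi\|\lesssim s$.
\item $S(B_W)\gtrsim m/n$ and $\int\bar v^2\lesssim m/n$.
\end{enumerate}
\end{lemma}
\noindent The proof is in Appendix~\ref{app:noise}. From now on we work on this event, and the argument is deterministic.

\paragraph{The multiplier:} We have $p_n\ge f/2>0$ everywhere. The MLE has positive likelihood, so $\hf>0$ everywhere. Define
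\begin{equation}\label{eq:Lambda}
\Lambda=\int\Big(1-\frac{p_n}{\hf}\Big)M_\omega,\qquad\text{so that}\qquad\tau(\Lambda B)=\int\Big(1-\frac{p_n}{\hf}\Big)f_B.
\end{equation}
Clearly $\tau(\Lambda\hA)=0$. If $B\succeq0$ and $\tau(B)=1$, then the derivative of $\int p_n\log f_{\hA+\epsilon(B-\hA)}$ at $\epsilon=0$ equals $-\tau(\Lambda B)$. This derivative is nonpositive by optimality, and hence $\Lambda\succeq0$. We set $\lambda=\tau(\Lambda)$, so that $|\tau(\Lambda B)|\le\lambda\|B\|$ for every $B$.

We use four lemmas. The first linearizes the optimality condition.

\begin{lemma}\label{lem:linear}
We have $\int|r|\lesssim\delta$. Moreover, for every Hermitian $B$,
\[
\big|\tau(\Lambda B)-\cI(B,\Delta)+S(B)\big|\lesssim\zeta\delta\,\|f_B\|_\infty.
\]
\end{lemma}

\begin{lemma}[The noise makes the multiplier large]\label{lem:large}
There is $c_1>0$, depending only on $\alpha$, such that either $tD\ge c_1s$ or $\lambda\ge c_1m/(ns)$.
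\end{lemma}

\begin{lemma}[The multiplier is almost supported on the kernel]\label{lem:kernel}
We have $\tau(\Lambda A)\lesssim s\lambda+m/n$.
\end{lemma}

\begin{lemma}[The multiplier displaces the estimate]\label{lem:push}
We have
\[
\frac{t\lambda}4-\tau(\Lambda A)\le O\big(3^{-k}D\big)+o\big(3^{-k/2}\sqrt{m/n}\big).
\]
\end{lemma}

\paragraph{Completing the proof of Proposition~\ref{prop:main}:} By Lemma~\ref{lem:kernel}, there is a constant $C_1$, independent of $t$, such that $\tau(\Lambda A)\le C_1s\lambda$ whenever $\lambda\ge c_1m/(ns)$. Set $C_0=8C_1$ and
\[
t=\max\{C_0s,\,3^{(w-k)/2}\}.
\]
By~\eqref{eq:orders} and $\alpha\le0.76$, this choice satisfies $t\le0.97^N$ for large $N$. We claim that $D\gtrsim s/t$.

In the first case of Lemma~\ref{lem:large} there is nothing to prove. In the second case $\tau(\Lambda A)\le t\lambda/8$, and Lemma~\ref{lem:push} gives
\begin{equation}\label{eq:final}
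\frac{t\lambda}8\le O\big(3^{-k}D\big)+o\big(3^{-k/2}\sqrt{m/n}\big).
\end{equation}
Since $m/(ns)=3^{-w}s$ and $t\ge3^{(w-k)/2}$, we also have
\[
t\lambda\ge c_1\,3^{-w}ts\ge c_1\,3^{-k/2}\sqrt{m/n}.
\]
The last term of~\eqref{eq:final} can therefore be absorbed into the left side. This yields $D\gtrsim3^{k-w}ts\ge s/t$, where we used $t^2\ge3^{w-k}$. The claim follows. Finally,
\[
\frac st=\min\Big\{\frac1{C_0},\sqrt{m3^k/n}\Big\},
\]
which proves the proposition.\qed

\subsubsection{Proof of Lemma~\ref{lem:linear}}

We begin with an exact identity. Let $K$ be Hermitian with $g=f+f_K>0$, and put $u=\hf-g=f_{\Delta-K}$. Since $\tau(\Lambda\hA)=0$, we have $\tau(\Lambda(A+K))=\int u\,(p_n/\hf-1)$. Substituting $1/\hf=1/g-u/(g\hf)$ and $p_n=(1+\xi)f$ gives
\begin{equation}\label{eq:identity}
\tau\big(\Lambda(A+K)\big)=\int u\,\frac{\xi f-f_K}g-\int\frac{p_n}g\,\frac{u^2}{\hf}.
\end{equation}

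Take $K=0$, and set $\chi^2=\int r^2/\hf$. The left side of~\eqref{eq:identity} is then nonnegative. By~\eqref{eq:score} and Lemma~\ref{lem:noise}(i),
\[
\tfrac12\chi^2\le\int r\xi=\int r\,\frac{v+\bar v}{f_0}\lesssim\delta\int|r|.
\]
By Cauchy--Schwarz and $\int\hf=1$, we have $\int|r|\le\chi$. Hence $\int|r|\le\chi\lesssim\delta$.

Next, using $1/\hf=1/f-r/(f\hf)$, we may write
\[
1-\frac{p_n}{\hf}=\frac r{f_0}-\xi+e,\qquad\text{where}\quad e=\frac{\xi r}{\hf}-\frac{r^2}{f\hf}+r\Big(\frac1f-\frac1{f_0}\Big).
\]
The same identity gives $\int|r|/\hf\le3\int|r|+3\chi^2\lesssim\delta$. Together with~\eqref{eq:f0} and $\delta\le\zeta$, this shows that $\int|e|\lesssim\zeta\delta$. Multiplying the last display by $f_B$ and integrating completes the proof.\qed

\subsubsection{Proof of Lemma~\ref{lem:large}}

We apply Lemma~\ref{lem:linear} with $B=B_W$. By Lemma~\ref{lem:noise}, we have $S(B_W)\gtrsim m/n$, $\|f_{B_W}\|_\infty\lesssim\delta$, and $\|B_W\|\lesssim3^{w/2}\sqrt{m/n}=s$. The linearization error is $O(\zeta\delta^2)=o(m/n)$. Using~\eqref{eq:basis}, we obtain
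\begin{equation}\label{eq:large1}
\frac mn\lesssim3^{-w/2}\big|\tau\big((\Pi_0\otimes W)\Delta\big)\big|+s\lambda.
\end{equation}

\paragraph{Passing to the true kernel:} By~\eqref{eq:Q}, the difference $\Pi-\Pi_0\otimes I$ has the form $\sum_{V\in\cT}\pi_V\otimes V$, with $\|\pi_V\|\lesssim\sqrt t$. Consequently,
\[
\Pi(I\otimes W)\Pi-\Pi_0\otimes W=\sum_{V,V'\in\cT}\pi_{V,V'}\otimes VWV',\qquad\text{with}\quad\|\pi_{V,V'}\|\lesssim\sqrt t.
\]
By~\eqref{eq:dual}, Lemma~\ref{lem:noise}(i) and Lemma~\ref{lem:linear}, each of the sixteen terms satisfies
\[
3^{-w/2}\big|\tau\big((\pi_{V,V'}\otimes VWV')\Delta\big)\big|\lesssim\sqrt t\,\delta\int|r|\lesssim\sqrt t\,\delta^2=o(m/n).
\]
We may therefore replace $\Pi_0\otimes W$ by $\Pi(I\otimes W)\Pi$ in~\eqref{eq:large1}.

\paragraph{Using positivity:} Since $\Pi A=0$, we have $\Pi\Delta\Pi=\Pi\hA\Pi\succeq0$. Hence
\[
\big|\tau\big(\Pi(I\otimes W)\Pi\Delta\big)\big|\le\|W\|\,\tau(\Pi\Delta).
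\]
As $\tau(\Delta)=0$, we have $\tau(\Pi\Delta)=-\tau(Q\Delta)/2$. Let $Q_1$ be the sum of the first two terms in~\eqref{eq:Q}. Then $\|Q_1^\sharp\|_\infty\lesssim3^{N/4}$, so that $|\tau(Q_1\Delta)|\lesssim3^{N/4}\delta=o(s)$ by~\eqref{eq:dual}. The third term of~\eqref{eq:Q} has operator norm $t/2$. Thus
\[
\tau(\Pi\Delta)\le\frac{tD}4+o(s).
\]
Finally, $3^{-w/2}\|W\|\lesssim3^{-w/2}\sqrt{m/n}=m/(ns)$. Substituting these bounds into~\eqref{eq:large1} and absorbing the $o(m/n)$ terms gives
\[
\frac mn\lesssim\frac mn\cdot\frac{tD}s+s\lambda.
\]
One of the two terms on the right is therefore $\gtrsim m/n$, as claimed.\qed

\subsubsection{Proof of Lemma~\ref{lem:kernel}}

We use~\eqref{eq:identity} with $K=\Xi$. Here $g=f+v$ lies between $f/2$ and $2f$, so that $p_n/g\ge1/4$. Write
\[
\frac{\xi f-v}g=\xi-\frac v{f_0}+e',\qquad\text{where}\quad e'=-\frac{\xi v}g+v\Big(\frac1{f_0}-\frac1g\Big).
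\]
Lemma~\ref{lem:noise}(i) and~\eqref{eq:f0} give $\|e'\|_\infty\lesssim\zeta\delta$. Since $u=f_{\Delta-\Xi}$, identity~\eqref{eq:score} gives $\int u(\xi-v/f_0)=\int u\bar v/f_0$. With $F=\bar v/f_0+e'$, it follows that
\[
\tau\big(\Lambda(A+\Xi)\big)\le\int\Big(uF-\frac{u^2}{4\hf}\Big)\le\int\hf F^2\le2\int F^2+\|F\|_\infty^2\int|r|.
\]
By Lemmas~\ref{lem:noise} and~\ref{lem:linear}, the right side is $\lesssim m/n+\zeta^2\delta^2+\delta^3$. By~\eqref{eq:orders}, this is $\lesssim m/n$. To finish, note that $|\tau(\Lambda\Xi)|\le\lambda\|\Xi\|\lesssim s\lambda$.\qed

\subsubsection{Proof of Lemma~\ref{lem:push}}

Since $\Lambda\succeq0$, Lemma~\ref{lem:gap} gives $t\lambda/4-\tau(\Lambda A)\le\tau(\Lambda G)$. We bound the right side with Lemma~\ref{lem:linear}.

Write $G=G_0\otimes T$, where $\|G_0\|\le2$. Let $G_1$ be the one-qubit operator with $\cI_0(G_0,U)=\tau(G_1U)$ for all $U$; it has norm $\lesssim1$. By~\eqref{eq:words},
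\[
|\cI(G,\Delta)|=3^{-k}\big|\tau\big((G_1\otimes T)\Delta\big)\big|\lesssim3^{-k}D.
\]
Also $\|f_G\|_\infty\le2\cdot3^{-k/2}$. The remaining terms in Lemma~\ref{lem:linear} are therefore
\[
\lesssim3^{-k/2}\big(\sqrt{N/n}+\zeta\delta\big)=o\big(3^{-k/2}\sqrt{m/n}\big),
\]
by Lemma~\ref{lem:noise}(i) and~\eqref{eq:orders}.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:proof-upper}

Now $\rho$ is an arbitrary state and all constants are universal. For probability densities $g,g'$, write $h(g,g')^2=\int(\sqrt g-\sqrt{g'})^2$.

\begin{lemma}\label{lem:hellinger}
With probability at least $1-1/n$, we have $h(\hf,f)^2\lesssim4^N\log(dn)/n$.
\end{lemma}

\begin{lemma}\label{lem:shadow}
For every Hermitian $H$ with $\|H\|\le1$,
\[
\int(H^\sharp)^2f\le L,\qquad\text{where}\quad L=\min\big\{\kappa(\rho)\,3^N,\ (13/4)^N\big\}.
\]
\end{lemma}

\paragraph{Completing the proof of Theorem~\ref{thm:upper}:} Let $H=\operatorname{sign}(\Delta)$, $q=\hf^{1/2}-f^{1/2}$ and $h=h(\hf,f)$. Then $r=2q\sqrt f+q^2$. By~\eqref{eq:dual}, Cauchy--Schwarz, and the bound $|H^\sharp|\le3^N\le L$,
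\[
D=\int H^\sharp r\le2h\sqrt L+h^2L.
\]
Since also $D\le2$, we conclude that $D\le3h\sqrt L$. Lemma~\ref{lem:hellinger} now gives the theorem.\qed

\subsubsection{Proof of Lemma~\ref{lem:hellinger}}

The set $\{B\succeq0:\tau(B)=1\}$ lies in the operator-norm ball of radius $d$, in a real space of dimension $d^2$. It therefore has an $n^{-2}$-net $\mathcal N$ of size at most $(3dn^2)^{d^2}$. For $B\in\mathcal N$, put $g_B=f_B+n^{-2}$. By independence and the inequality of arithmetic and geometric means,
\[
\E\prod_{i=1}^n\sqrt{\frac{g_B(\omega_i)}{f(\omega_i)}}\le\Big(\int\sqrt{g_Bf}\Big)^n\le\Big(1-\frac{h(f_B,f)^2}2+\frac1n\Big)^n\le e^{1-nh(f_B,f)^2/2}.
\]
Let $B\in\mathcal N$ be nearest to $\hA$. Then $g_B\ge\hf$, so the product above is at least $1$ by the definition of the MLE. By Markov's inequality and a union bound, this $B$ satisfies
\[
h(f_B,f)^2\le\frac2n\log(en|\mathcal N|)
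\]
with probability at least $1-1/n$. Since $h(\hf,f_B)^2\le\int|\hf-f_B|\le n^{-2}$, the claim follows.\qed

\subsubsection{Proof of Lemma~\ref{lem:shadow}}

We have $f\le\kappa(\rho)$. By~\eqref{eq:words}, $\int(H^\sharp)^2=\sum_P3^{|P|}\tau(HP)^2\le3^N$. This proves the first bound.

For the second bound, we may assume by linearity that $\rho$ is pure, so that $f=\langle\psi,M_\omega\psi\rangle$ for a unit vector $\psi$. Define three positive semidefinite Hermitian forms on $\C^{2\times2}\otimes\C^2$ by their values at a pair $(K\otimes\phi,\,K'\otimes\phi')$:
\[
\mathsf E=\int\overline{K^\sharp}\,K'^\sharp\,\langle\phi,M_\omega\phi'\rangle,\qquad\mathsf T=\tau(K^*K')\langle\phi,\phi'\rangle,\qquad\mathsf S=\langle K\phi,K'\phi'\rangle.
\]
Consider the vector $I\otimes\phi_0+\sum_{j=1}^3\sigma_j\otimes\phi_j$, and put $\eta=\sum_{j=1}^3\sigma_j\phi_j$. The corresponding quadratic forms take the values
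\[
\mathsf E=|\phi_0|^2+3\sum_{j=1}^3|\phi_j|^2+2\operatorname{Re}\langle\phi_0,\eta\rangle,\qquad\mathsf T=\sum_{j=0}^3|\phi_j|^2,\qquad\mathsf S=|\phi_0+\eta|^2.
\]
Hence $3\mathsf T+\mathsf S/4-\mathsf E=|3\phi_0-\eta|^2/4\ge0$. The order on positive semidefinite forms is preserved by tensor powers, so $\mathsf E^{\otimes N}\preceq(3\mathsf T+\mathsf S/4)^{\otimes N}$.

We evaluate both sides at $H\otimes\psi$. The left side equals $\int(H^\sharp)^2f$. On the right, consider the term with $\mathsf T$ on a set $O$ of qubits and $\mathsf S$ on the rest. Write $H=\sum_PP\otimes H_P$, where $P$ ranges over the words on $O$. Apart from its coefficient, this term equals
\[
\sum_P\big|(I\otimes H_P)\psi\big|^2\le\Big\|\sum_PH_P^2\Big\|\le1,
\]
because $\sum_PH_P^2$ is the normalized partial trace of $H^2$ over $O$. The coefficients sum to $(3+1/4)^N$.\qed

\appendix
\section{Deferred proofs}\label{app:noise}

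This appendix proves Lemma~\ref{lem:noise}, with the conventions of Section~\ref{sec:proof-prop}. Part~(i) will hold with probability $1-o(1)$. Parts~(ii) and~(iii) use Markov's inequality three times, each time with failure probability $1/50$, and one further event of probability $1-o(1)$. The lemma then follows from a union bound.

\subsection{The score vector}

For Hermitian $B$,
\[
S(B)=\frac1n\sum_{i=1}^n\Big(\frac{f_B(\omega_i)}{f(\omega_i)}-\tau(B)\Big).
\]
Each summand has mean zero given its basis. In both designs, therefore,
\[
\Var S(B)=\frac1n\Big(\int\frac{f_B^2}f-\tau(B)^2\Big).
\]
Let $z$ be the vector with entries $z_{a,P}$. Then $z=n^{-1}\sum_iY_i$, where the $Y_i$ are independent and centered. By~\eqref{eq:basis} and $1/2\le f/f_0\le2$,
\begin{equation}\label{eq:z}
|Y_i|\lesssim2^N,\qquad\operatorname{Cov}(z)\preceq\frac2nI,\qquad\E z_{a,P}^2\ge\frac1{2n}\quad\text{for }P\ne I.
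\end{equation}
Here $|\cdot|$ is the Euclidean norm.

We also need two counting bounds for $m_j=\binom kj3^j$. For $j\ge w$, we have $m_{j+1}/m_j\le3(1-\alpha)/\alpha<1$. For $j\le w$, we have $3^{j-1}m_{j-1}/(3^jm_j)=j/(9(k-j+1))\le1/2$. Summing the geometric series gives
\begin{equation}\label{eq:counts}
\sum_{j>w}m_j\lesssim m\qquad\text{and}\qquad\sum_{j\le w}3^jm_j\le2\cdot3^wm.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:noise}(i)}

Since $n\ge N4^N$, Bernstein's inequality and~\eqref{eq:z} show that, for each fixed complex vector $y$,
\begin{equation}\label{eq:bernstein}
|\langle y,z\rangle|\lesssim\sqrt{N/n}\;|y|\qquad\text{with probability at least }1-7^{-N}.
\end{equation}
For each $\omega$, the numbers $v(\omega)$, $\bar v(\omega)$ and $f_{B_W}(\omega)$ have the form $\langle y,z\rangle$ with $|y|\lesssim2^N$, by~\eqref{eq:basis}. The number $S(G)$ has this form with $|y|^2=\cI(G,G)\lesssim3^{-k}$.

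Now fix $V,V'\in\cT$. Up to phases, multiplication by $T_i$ exchanges $I\leftrightarrow R$ and $R'\leftrightarrow R''$ on group $i$. Hence, for $P\in\cP$, the product $VPV'$ is a phase times a word $P'$, and the map $P\mapsto P'$ is injective. By the definition of $\cP$, we have $|P'|\le w$. Thus $(VWV')^\sharp(\omega)=\langle y,z\rangle$, where by~\eqref{eq:words}
\[
|y|^2=\sum_{P\in\cP}9^{|P'|}f_{P'}(\omega)^2\le3^w4^k.
\]

Finally, the number of occurrences of $\omega$ in the data is a sum of independent Bernoulli variables with total mean $n6^{-N}f(\omega)\ge n6^{-N}/3$. Bernstein's inequality gives $|\xi(\omega)|\lesssim\sqrt{N6^N/n}\le\zeta$ with probability at least $1-7^{-N}$. A union bound over these $O(6^N)$ events proves part~(i).\qed

\subsection{Proof of Lemma~\ref{lem:noise}(ii)}

We use the following consequence of~\cite[Corollary~2.7]{BvH} and~\cite[Corollary~2.2]{BBvH}. Let $X$ be a sum of independent centered Hermitian $\ell\times\ell$ random matrices, each of norm at most $L_X$ almost surely, where $\ell\ge2$. Suppose that $\|\E X^2\|\le\sigma_X^2$, and that the covariance matrix of the entries of $X$ has norm at most $\nu_X^2$. Then, with a universal constant,
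\begin{equation}\label{eq:bvh}
\E\|X\|\lesssim\sigma_X+(\sigma_X\nu_X)^{1/2}(\log\ell)^{3/4}+\nu_X(\log\ell)^{1/2}+L_X^{1/3}\sigma_X^{2/3}(\log\ell)^{2/3}+L_X\log\ell.
\end{equation}

Fix $a$, and consider $X=\sum_Pc_Pz_{a,P}P$, so that $\ell=2^k$. We assume that the real coefficients satisfy $\sum_Pc_P^2\ge c_*^2m/2$, where $c_*=\max_P|c_P|$. By~\eqref{eq:z}, for any unit vector $\psi$ and any matrix $K$ with $\|K\|_F=1$,
\[
\E|X\psi|^2\le\frac2n\sum_Pc_P^2\qquad\text{and}\qquad\E|\tr(K^*X)|^2\le\frac2n\,2^kc_*^2.
\]
We take the right sides as $\sigma_X^2$ and $\nu_X^2$. Bounding the operator norm of each summand by its Frobenius norm, we may take $L_X\lesssim2^{k/2}2^Nc_*/n$. Therefore
\[
\frac{\nu_X}{\sigma_X}\lesssim\sqrt{\frac{2^N}m}\qquad\text{and}\qquad\frac{L_X}{\sigma_X}\lesssim\sqrt{\frac{8^N}{mn}}.
\]
Both ratios are exponentially small in $N$, so~\eqref{eq:bvh} gives $\E\|X\|\lesssim\sigma_X$.

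Choosing $a=1$ and $c_P=\mathbf 1\{P\in\cP\}$ gives $\E\|W\|\lesssim\sqrt{m/n}$. Next, $\Xi=\sum_aU_a\otimes X_a$, where $X_a$ has the coefficients $c_P=3^{|P|/2}\mathbf 1\{|P|\le w\}$. By~\eqref{eq:counts}, we obtain $\E\|\Xi\|\lesssim s$. Markov's inequality proves part~(ii).\qed

\subsection{Proof of Lemma~\ref{lem:noise}(iii)}

By orthonormality, $\int\bar v^2\le2\sum_{a,|P|>w}z_{a,P}^2$. This has expectation $\lesssim m/n$, by~\eqref{eq:z} and~\eqref{eq:counts}. Markov's inequality gives the second claim.

For the first claim, note that $S(B_W)=\sum_{P\in\cP}z_{1,P}^2$ has mean at least $m/(4n)$. Let $Y_i'$ be the restriction of $Y_i$ to these coordinates, and let $\Sigma_i$ be its covariance matrix. Then
\[
n^2S(B_W)=\sum_i|Y_i'|^2+\sum_{i\ne j}\langle Y_i',Y_j'\rangle.
\]
The first sum has variance $\lesssim n16^N$. Since $\sum_i\Sigma_i\preceq2nI$, the second sum has variance
\[
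2\sum_{i\ne j}\tr(\Sigma_i\Sigma_j)\le2\tr\Big[\Big(\sum_i\Sigma_i\Big)^2\Big]\le8n^2m.
\]
Hence $\Var S(B_W)\lesssim16^N/n^3+m/n^2=o(m^2/n^2)$. By Chebyshev's inequality, $S(B_W)\ge m/(8n)$ with probability $1-o(1)$.\qed

\end{document}
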